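\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\iup}{\mathrm i}
\newcommand{\Gt}{\mathrm G_2}
\newcommand{\Symm}{\mathfrak S}
\newcommand{\pw}{\mathsf p}
\newcommand{\pwb}{\bar{\mathsf p}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceiling}[1]{\lceil#1\rceil}
\newcommand{\qn}[1]{\langle#1\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Discrete Macdonald--Mehta integrals]
{Discrete Macdonald--Mehta integrals for $\mathrm G_2$ and for arbitrary exponents}
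\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brent, Krattenthaler and Warnaar evaluated ten binomial sums of
Macdonald--Mehta type. All are of classical type and have exponent $1$ or $2$.
We give a closed-form evaluation for an exceptional group, $\Gt$, with
arbitrary and independent exponents on the long and short roots. For the
classical groups we extend the evaluations to arbitrary real exponents, the
exponent-$1$ cases being extended by means of a $q\to-1$ limit of a summation
of van Diejen. We also supply the two $q$-analogues that were missing from the
list of ten. The proof for $\Gt$ further yields a three-parameter
Mellin--Barnes integral.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BKW}, Brent, Krattenthaler and Warnaar found product formulas for ten
families of multiple binomial sums. Here are two identities, valid for integers
$n\geq3$, which belong to none of those families:
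\begin{multline}\label{Eq_ex1}
\sum_{i+j+k=0}\big(ijk(i-j)(i-k)(j-k)\big)^2
\binom{2n}{n+i}\binom{2n}{n+j}\binom{2n}{n+k}\\
=\frac{1440\;n!\,(2n)!^2\,(6n-12)!}{(n-3)!\,(2n-2)!\,(2n-4)!\,(3n-3)!\,(3n-6)!}
\end{multline}
and
\begin{equation}\label{Eq_ex2}
\sum_{i,j=-n}^n\phi(i-j)\,\phi(i+j)\binom{2n}{n+i}\binom{2n}{n+j}
=\frac{16n^2(n-1)^2(n-2)}{2n-1}\binom{2n}{n}^2,
\end{equation}
where $\phi(k)=\abs k(k^2-1)$ for odd $k$ and $\phi(k)=\abs k(k^2-4)$ for even
$k$. The first is attached to the exceptional group $\Gt$, and the second to
$\mathrm D_2$ with exponent $3$. Our aim is to prove the general formulas
behind these examples.

We begin with the integrals being discretised. Let $\varphi$ be the standard
Gaussian measure on $\R^r$, and let $a_1,\dots,a_m$ be normals of squared length
$2$ to the reflecting hyperplanes of a Weyl group with degrees $d_1,\dots,d_r$.
The Macdonald--Mehta integral \cite{Macdonald82,Opdam} is
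\[
\int_{\R^r}\prod_{i=1}^m\abs{a_i\cdot x}^{2\ga}\,\mathrm d\varphi(x)
=\prod_{i=1}^r\frac{\Gamma(1+d_i\ga)}{\Gamma(1+\ga)}.
\]
For $\Gt$ one may give the short roots an exponent $2a$ of their own. Polar
coordinates then show that the integral equals
\begin{equation}\label{Eq_M}
M(a,\ga):=\frac{(2a)!\,(2\ga)!\,(3a+3\ga)!}{a!\,\ga!\,(a+\ga)!}.
\end{equation}
Throughout, $z!$ means $\Gamma(z+1)$, also inside binomial coefficients.

With $\Delta(x)=\prod_{i<j}(x_i-x_j)$, the sums studied in \cite{BKW} are
\[
\mathcal S_{r,n}(\alpha,\ga,\delta)=\sum_{k_1,\dots,k_r=-n}^n
\abs{\Delta(k^\alpha)}^{2\ga}\prod_{i=1}^r\abs{k_i}^\delta\binom{2n}{n+k_i}.
\]
The groups $\mathrm A_{r-1}$, $\mathrm B_r$ and $\mathrm D_r$ correspond to
$(\alpha,\delta)=(1,0)$, $(2,2\ga)$ and $(2,0)$. The main result of \cite{BKW} is
the evaluation of the ten cases on the left of Table~\ref{Table}. Among the
problems left open in \cite[Section~8]{BKW} are those of finding
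\begin{enumerate}
\item a closed-form discrete analogue for any exceptional group;
\item extensions to other values of $\ga$, which were obtained only for
$\mathcal S_{r,n}(1,1,0)$;
\item $q$-analogues of $\mathcal S_{r,n}(2,\frac12,0)$, for integer $n$, and of
$\mathcal S_{r,n}(1,1,1)$.
\end{enumerate}
We solve (1) for $\Gt$, we solve (2) for every entry of the table other than
$(1,1,1)$, which we extend in $\delta$ instead, and we solve (3).

\begin{table}[h]
\begin{tabular}{ccc|ll}
$\alpha$&$\ga$&$\delta$&contained in&free exponents\\
\hline
$1$&$1/2$&$0$&Theorem~\ref{Thm_A}, $\ell=2$&$\ga$\\
$1$&$1$&$0$&Theorem~\ref{Thm_A}, $\ell=1$&$\ga$\\
$1$&$1$&$1$&Proposition~\ref{Prop_11d}&$\delta$\\
$2$&$1/2$&$0,1,2$&Theorem~\ref{Thm_B}, $\ell=2$&$\ga,\delta$\\
$2$&$1$&$0,1,2,3$&Theorem~\ref{Thm_B}, $\ell=1$&$\ga,\delta$\\
\hline
\end{tabular}
\medskip
\caption{The evaluations of \cite{BKW} and their extensions}\label{Table}
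\end{table}

As explained in \cite[Section~8.1]{BKW}, powers have to be deformed if product
formulas are to survive for general exponents. We use the central factorials
\begin{equation}\label{Eq_central}
y^{[\beta]}:=\frac{y\,\Gamma(y+\frac\beta2)}{\Gamma(y+1-\frac\beta2)},
\qquad
y^{\{\beta\}}:=\frac{\Gamma(y+\frac{1+\beta}2)}{\Gamma(y+\frac{1-\beta}2)}.
\end{equation}
Both are asymptotic to $y^\beta$ as $y\to\infty$. For a non-negative integer
$\beta$, both are polynomials in $y$ having the parity of $\beta$. For instance,
$y^{[2\ga]}=\prod_{j=0}^{\ga-1}(y^2-j^2)$. There is no deformation at all in the
following cases:
\begin{equation}\label{Eq_exact}
y^{[\beta]}=y^\beta\quad(\beta=0,1,2),\qquad
y^{\{\beta\}}=y^\beta\quad(\beta=0,1).
\end{equation}
For integer parameters our main result reads as follows.

\begin{theorem}[Discrete Macdonald--Mehta integral for $\Gt$]\label{Thm_G2int}
Let $a$, $\ga$ and $n$ be non-negative integers with $n\geq2a+\ga$, and put
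$m=n-a-\ga$. Then
\begin{multline}\label{Eq_G2}
\sum_{\substack{k_1,k_2,k_3\in\Z\\k_1+k_2+k_3=0}}\;
\prod_{1\leq i<j\leq3}(k_i-k_j)^{[2\ga]}\prod_{i=1}^3k_i^{[2a]}\binom{2n}{n+k_i}\\
=M(a,\ga)\,\frac{(6m)!}{(2m)!\,(3m)!}\cdot
\frac{(2n)!^2\,n!\,(n-\ga)!}{(n-a)!\,(n-2a-\ga)!\,(2n-a-\ga)!\,(3n-3\ga)!}.
\end{multline}
\end{theorem}

The case $a=\ga=1$ is \eqref{Eq_ex1}. For example, when $n=4$ only the orbits of
$(2,1,-3)$ and $(3,1,-4)$ contribute to \eqref{Eq_ex1}, and
\[
12\,(120^2\cdot28\cdot56\cdot8+840^2\cdot8\cdot56)=5\,960\,908\,800
=1440\cdot56^2\cdot1320.
\]

The algebra behind Theorem~\ref{Thm_G2int} also evaluates an integral, in which
$a$ and $b=-n$ play symmetric roles.

\begin{theorem}\label{Thm_MB}
Let $a,b,\ga>0$ and $s=a+b+\ga$. With $y_3=-y_1-y_2$,
\begin{multline}\label{Eq_MB}
\frac1{48\pi^2}\int_{\R^2}\prod_{1\leq j<k\leq3}
\bigg|\frac{\Gamma(\ga+\iup y_j-\iup y_k)}{\Gamma(\iup y_j-\iup y_k)}\bigg|^2
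\prod_{j=1}^3
\bigg|\frac{\Gamma(a+\iup y_j)\,\Gamma(b+\iup y_j)}{\Gamma(\iup y_j)}\bigg|^2
\mathrm dy_1\,\mathrm dy_2\\
=\frac{\Gamma(2\ga)\,\Gamma(a+b)\,\Gamma(2s)\,\Gamma(3s)}{\Gamma(\ga)\,\Gamma(6s)}
\prod_{c=a,b}\frac{\Gamma(2c)\,\Gamma(3c+3\ga)\,\Gamma(c+s)}{\Gamma(c)\,\Gamma(c+\ga)}.
\end{multline}
\end{theorem}

Section~\ref{Sec_summary} collects the evaluations for real exponents.
Section~\ref{Sec_poly} contains two identities for $\Gt$-invariant polynomials,
from which all our results for $\Gt$ are derived in Section~\ref{Sec_G2}.
Sections~\ref{Sec_two} and \ref{Sec_one} treat $\alpha=2$ and $\alpha=1$, and each
ends with one of the missing $q$-analogues. Section~\ref{Sec_disc} describes what
remains open.

\medskip
We close the introduction with the relation to other work. Discrete $q$-sums of
a different kind are known for all Weyl groups: infinite Gaussian sums
\cite{Cherednik}, and trigonometric sums over an alcove \cite{vDE}. The closest
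relatives of Theorem~\ref{Thm_MB} are the $\Gt$ constant term identity of
Habsieger and Zeilberger \cite{Habsieger,Zeilberger}, which has one parameter for
each root length, and Gustafson's $\Gt$ integral \cite{Gustafson} with its
elliptic extension by Ito and Noumi \cite{IN}, which have several parameters on
the short roots but none on the long roots. A binomial sum requires one long and
two short parameters, and we have not found this combination in the literature.
Our method for $\Gt$ is Aomoto's \cite{Aomoto}, in the symmetrised difference form
applied to Gustafson's integral in \cite{IN,IT}.

Our results for the classical groups rest on van Diejen's multiple ${}_6\phi_5$
summation \cite{vD}. The cases labelled $\ell=1$ below are ordinary $q\to1$
limits of it, and we claim no novelty for them. What appears to be new is that
the exponent-$1$ sums, proved in \cite{BKW} by means of group characters, come
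from the case $t=-q$ of the same summation, and can therefore be deformed.
Shifted lattices like ours are familiar from discrete $\beta$-ensembles
\cite{BGG}. Root-of-unity limits of Macdonald-type weights have been used for
other purposes, see e.g.\ \cite{Kimura,Uglov}.

\section{Summary of the primary identities}\label{Sec_summary}

In this section $N$ is a non-negative integer, and $n$ is a real number
determined by $N$ and the exponents.

\begin{theorem}[$\Gt$ summation]\label{Thm_G2}
Let $a,\ga>0$ be real and $n=N+2a+\ga$. Then
\[
\mathcal G_n(a,\ga):=12\sum_{u,v}\;\prod_{y=v,\,3u+v,\,3u+2v}y^{[2\ga]}
\prod_{y=u,\,u+v,\,2u+v}y^{[2a]}\binom{2n}{n+y},
\]
summed over $u\in a+\Z_{\geq0}$ and $v\in\ga+\Z_{\geq0}$ with $2u+v\leq n$, equals
the right-hand side of \eqref{Eq_G2}.
\end{theorem}

For the classical groups there are two discretisations, labelled by
$\ell\in\{1,2\}$. For an integer $d$ we define two substitutes for $k^\beta$ by
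\[
\big(\pw_d^\beta(k),\,\pwb_d^\beta(k)\big):=
\begin{cases}
\big(\ell^\beta(k/\ell)^{[\beta]},\;\ell^\beta(k/\ell)^{\{\beta\}}\big)
&\text{if $\ell$ divides $d$},\\[2pt]
\big(\ell^\beta(k/\ell)^{\{\beta\}},\;\ell^\beta(k/\ell)^{[\beta]}\big)
&\text{otherwise}.
\end{cases}
\]
We write $\la\subseteq(N^r)$ for integers $N\geq\la_1\geq\dots\geq\la_r\geq0$.

\begin{theorem}[$\mathrm B_r$ and $\mathrm D_r$ summation]\label{Thm_B}
Let $\ga,\delta_1>0$ and $\delta_2\geq0$ be real, with $\delta_2\leq\delta_1$ if
$\ell=2$. Put
\[
\delta=\delta_1+\delta_2,\quad\rho_i=\tfrac12\delta_1+(r-i)\ga,\quad
n=N+\ell\rho_1,\quad k_i=\la_i+\ell\rho_i,
\]
and
\begin{multline*}
\mathcal B^{(\ell)}_{r,n}(\ga,\delta_1,\delta_2):=2^rr!\sum_{\la\subseteq(N^r)}\,
\prod_{1\leq i<j\leq r}\pw^{2\ga}_{\la_i-\la_j}(k_i-k_j)\,
\pw^{2\ga}_{\la_i+\la_j}(k_i+k_j)\\
\times\prod_{i=1}^r\pw^{\delta_1}_{\la_i}(k_i)\,\pwb^{\delta_2}_{\la_i}(k_i)
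\binom{2n}{n+k_i}.
\end{multline*}
Then
\[
\mathcal B^{(\ell)}_{r,n}(\ga,\delta_1,\delta_2)=\prod_{i=1}^r
\frac{\Gamma(1+i\ga)}{\Gamma(1+\ga)}\,
\Gamma\big(\tfrac{\delta+1}2+(i-1)\ga\big)\,\Gamma(2n+1)\,B_i^{(\ell)},
\]
where
\begin{align*}
B_i^{(1)}&=\frac1{\Gamma(n+1-\frac12\delta_1-(i-1)\ga)\,
\Gamma(n+\frac12-\frac12\delta_2-(i-1)\ga)},\\
B_i^{(2)}&=\frac{\Gamma(n+1-\frac12\delta-(r+i-2)\ga)}
{\Gamma(n+\frac12-(i-1)\ga)\prod_{j=1}^2\Gamma(n+1-\delta_j-2(i-1)\ga)}.
\end{align*}
\end{theorem}

We extend both the definition and the evaluation to $\delta_1=0$ by continuity.
Since
\begin{equation}\label{Eq_half}
(\beta/2)^{[\beta]}=\tfrac12\Gamma(1+\beta),
\end{equation}
this gives the terms with $k_r=0$ the weight $\frac12$, as the symmetry
$k_r\mapsto-k_r$ requires. By \eqref{Eq_exact} and hyperoctahedral symmetry,
\begin{align*}
\mathcal S_{r,n}(2,1,\delta)&=\mathcal B^{(1)}_{r,n}(1,\delta_1,\delta_2)
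&&\text{for }(\delta_1,\delta_2)=(0,0),(0,1),(2,0),(2,1),\\
\mathcal S_{r,n}(2,\tfrac12,\delta)&=\mathcal B^{(2)}_{r,n}(\tfrac12,\delta_1,\delta_2)
&&\text{for }(\delta_1,\delta_2)=(0,0),(1,0),(1,1).
\end{align*}
These are all seven cases with $\alpha=2$ in Table~\ref{Table}. The sum
\eqref{Eq_ex2} is $\mathcal B^{(2)}_{2,n}(\frac32,0,0)$.

\begin{theorem}[$\mathrm A_{r-1}$ summation]\label{Thm_A}
Let $\ga>0$ be real, $2n=N+\ell(r-1)\ga$ and $k_i=\la_i+\ell(r-i)\ga-n$. Then
\begin{align*}
\mathcal A^{(\ell)}_{r,n}(\ga)&:=r!\sum_{\la\subseteq(N^r)}\,
\prod_{1\leq i<j\leq r}\pw^{2\ga}_{\la_i-\la_j}(k_i-k_j)
\prod_{i=1}^r\binom{2n}{n+k_i}\\
&\hphantom{:}=2^{2rn-\ga r(r-1)}\prod_{i=1}^r
\frac{\Gamma(1+i\ga)}{\Gamma(1+\ga)}\,\Gamma(2n+1)\,A_i^{(\ell)},
\end{align*}
where
\[
A_i^{(1)}=\frac1{\Gamma(2n+1-(i-1)\ga)},\qquad
A_i^{(2)}=\frac{\Gamma(2n+1-(r+i-2)\ga)}{\Gamma^2(2n+1-2(i-1)\ga)}.
\]
\end{theorem}

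Here $\mathcal A^{(2)}_{r,n}(\frac12)=\mathcal S_{r,n}(1,\frac12,0)$ and
$\mathcal A^{(1)}_{r,n}(1)=\mathcal S_{r,n}(1,1,0)$. For $\ell=1$ and integer $\ga$
the theorem is the formula of \cite[Section~8.1]{BKW}. The tenth entry of the
table is the case $\delta=1$ of our last identity, in which
$\mathcal B^{(1)}_{0,n}:=1$.

\begin{proposition}\label{Prop_11d}
For real $\delta\geq0$ and an integer $n\geq r/2$,
\[
\sum_{k_1,\dots,k_r=-n}^n\Delta(k)^2\prod_{i=1}^r\abs{k_i}^{\{\delta\}}\binom{2n}{n+k_i}
=\binom r{\floor{r/2}}\,\mathcal B^{(1)}_{\ceiling{r/2},n}(1,0,\delta)\,
\mathcal B^{(1)}_{\floor{r/2},n}(1,2,\delta).
\]
\end{proposition}

In each of these sums, rescaling the summation variables by $\sqrt{n/2}$ and
letting $n\to\infty$ turns the normalised summand, away from the reflecting
hyperplanes, into the corresponding Gaussian integrand.

\section{Two identities for $\Gt$-invariant polynomials}\label{Sec_poly}

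\subsection{Main results}
Let $V$ be the plane $x_1+x_2+x_3=0$, and write $x_{ij}=x_i-x_j$. The Weyl group
of $\Gt$ acts on $V$ as $W=\Symm_3\times\{\pm1\}$. The long roots are the forms
$x_{ij}$ and the short roots are the forms $\pm x_i$. In this section $a,b,\ga$
are indeterminates and $s=a+b+\ga$. Define
\[
\Psi(x)=(x_{13}+1+\ga)\,\frac{(x_1+a)(x_1+b)}{x_1}\cdot
\frac{(a-x_3)(b-x_3)}{-x_3}\prod_{1\leq i<j\leq3}\frac{x_{ij}+\ga}{x_{ij}}.
\]
We call $h$ \emph{admissible} if it is a polynomial in $x_2^2$ and $(x_{13}+1)^2$.
Such an $h$ is invariant under the affine reflection
\[
\sigma_0:(x_1,x_2,x_3)\mapsto(x_3-1,\,x_2,\,x_1+1).
\]
For admissible $h$ we set
\[
T[h]=\sum_{w\in\Symm_3}w(\Psi h).
\]
We need the admissible polynomial
\[
h_0=(b^2-x_2^2)\big((x_{13}+1)^2-x_2^2-(2b+1)(2a+5b+3\ga+3)\big)
\]
and the two invariants
\[
U=\tfrac12\|x\|^2-(3b^2+3b\ga+\ga^2),\qquad D=\prod_{i=1}^3(b^2-x_i^2).
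\]

\begin{proposition}\label{Prop_T}
On $V$ we have
\begin{subequations}
\begin{align}
T[1]&=2(6s+1)\,U+6s(b+s)(3b+3\ga+1),\label{Eq_T1}\\
T[h_0]&=12(6s+5)\,D+2(a+b)(2b+1)(a+s)(b+s+1)(3b+3\ga+2)\,U.\label{Eq_T2}
\end{align}
\end{subequations}
\end{proposition}

Let $(z)_j=z(z+1)\cdots(z+j-1)$. Elimination of $U$ gives the statement that we
shall use.

\begin{corollary}\label{Cor_key}
Let $a,b,\ga$ be real with $(6s+1)(6s+5)\neq0$. Let $\mathcal L$ be a linear
functional on the $W$-invariant polynomials such that $\mathcal L(T[h])=0$ for all
admissible $h$. Then $\mathcal L(D)=\Lambda(b)\,\mathcal L(1)$, where
\[
\Lambda(b)=\frac{s\,(a+b)(2b+1)(a+s)\,(b+s)_2\,(3b+3\ga+1)_2}{2(6s+1)(6s+5)}.
\]
\end{corollary}

\subsection{Proof of Proposition~\ref{Prop_T}}
The function $\Psi h$ is invariant under $x\mapsto(-x_3,-x_2,-x_1)$, so
$T[h]=\frac12\sum_{w\in W}w(\Psi h)$. Its denominator $x_1x_2x_3\Delta(x)$ is
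anti-invariant under $W$ and divides every anti-invariant polynomial. Hence
$T[h]$ is a $W$-invariant polynomial of degree at most $3+\deg h$. It is even,
because $-1\in W$. Thus $\deg T[1]\leq2$ and $\deg T[h_0]\leq6$.

\smallskip
\textsc{Step 1}: \emph{the terms of top degree.}
Put $\eta=-x_1x_3$, $e=x_1x_2x_3$ and $\omega=2+x_{13}/x_{12}+x_{13}/x_{23}$. On $V$
we have $x_{13}^2-x_2^2=4\eta$. The two leading homogeneous components of $\Psi$
and of $h_0$ are therefore
\begin{align*}
\Psi&=\eta x_{13}+\Psi_2+\cdots,\qquad\Psi_2=\eta(1+\ga\omega)+(a+b)x_{13}^2,\\
h_0&=-4\eta x_2^2-2x_{13}x_2^2+\cdots.
\end{align*}
Writing $\sum$ for the sum over $\Symm_3$, we have
\[
\sum\eta=\|x\|^2,\qquad\sum x_{13}^2=\sum\eta\omega=6\|x\|^2,\qquad
\sum\omega=\sum\frac{x_{13}^2}\eta=18.
\]
Indeed, adding to $x_{13}/x_{12}$ and to $\eta x_{13}/x_{12}$ their images under
$x_1\leftrightarrow x_2$ gives $1$ and $2x_3^2$, and the terms with denominator
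$x_{23}$ are handled likewise. The last sum follows from
$x_{13}^2/\eta=4-x_2^3/e$ and $x_1^3+x_2^3+x_3^3=3e$.

Consequently the quadratic part of $T[1]$ is $\sum\Psi_2=(6s+1)\|x\|^2$. Since
$\eta^2x_2^2=e^2$, the sextic part of $T[h_0]$ is
\begin{equation}\label{Eq_sextic}
-e^2\sum\Big(4+4\ga\omega+(4a+4b+2)\frac{x_{13}^2}\eta\Big)=-12(6s+5)\,e^2.
\end{equation}

\smallskip
\textsc{Step 2}: \emph{proof of \eqref{Eq_T1}.}
By Step~1, $T[1]-2(6s+1)U$ is constant. We evaluate it at
$x=(b+\ga,\,b,\,-2b-\ga)$, where $U=0$. The function $\Psi$ vanishes at every
rearrangement of this point in which $b$ comes last or precedes $b+\ga$. Only the
identity permutation remains, and it contributes
\[
(3b+3\ga+1)\cdot\frac{s(2b+\ga)}{b+\ga}\cdot\frac{(b+s)(3b+\ga)}{2b+\ga}
\cdot\frac{6(b+\ga)}{3b+\ga}=6s(b+s)(3b+3\ga+1).
\]

\smallskip
\textsc{Step 3}: \emph{proof of \eqref{Eq_T2}.}
We restrict $T[h_0]$ to the line $x=(b,\,y-\frac b2,\,-y-\frac b2)$. On it
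\begin{gather*}
x_{12}=\tfrac32b-y,\qquad x_{13}=\tfrac32b+y,\qquad x_{23}=2y,\\
(x_{12}+\ga)(x_{13}+\ga)=-U.
\end{gather*}
Put $c_1=\frac12\ga$, $c_2=\frac32b+\ga+1$ and $c_3=a+\frac12b$. On the line
\[
h_0=(\tfrac32b-y)(\tfrac12b+y)\cdot2(2b+1)(y-c_1-c_2-c_3),
\]
and hence
\begin{equation}\label{Eq_line}
\Psi h_0=-4(a+b)(2b+1)\,U\cdot\frac{(y+c_1)(y+c_2)(y+c_3)(y-c_1-c_2-c_3)}y.
\end{equation}
The factors $b^2-x_2^2$ and $b-x_3$ annihilate the four rearrangements in which $b$
does not come first. So $T[h_0]$ is the sum of \eqref{Eq_line} and its image under
$y\mapsto-y$. The odd part of the quartic in \eqref{Eq_line} is
\[
-(c_1+c_2)(c_1+c_3)(c_2+c_3)\,y=-\tfrac14(3b+3\ga+2)(a+s)(b+s+1)\,y.
\]
Thus $T[h_0]$ agrees on the line with the second term on the right of
\eqref{Eq_T2}. The difference between the two is an invariant of degree at most
$6$. It vanishes on $x_1=b$, hence on all six lines $x_i=\pm b$, and so is a
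constant multiple of $D$. The sextic part of $D$ is $-e^2$, so by
\eqref{Eq_sextic} the constant is $12(6s+5)$. \qed

\section{Discrete Macdonald--Mehta integrals for $\Gt$}\label{Sec_G2}

Both proofs in this section use a $W$-invariant weight whose product with $\Psi$
changes sign under $\sigma_0$. Note that $\sigma_0$ fixes $x_2$, changes the sign of
$x_{13}+1$, and acts by
\begin{equation}\label{Eq_sigma}
x_{12}+\tfrac12\longleftrightarrow-(x_{23}+\tfrac12),\qquad
x_1+\tfrac12\longleftrightarrow-(-x_3+\tfrac12).
\end{equation}

\subsection{The evaluation of $\mathcal G_n(a,\ga)$}

\begin{proof}[Proof of Theorems~\ref{Thm_G2} and \ref{Thm_G2int}]
Let $Z_N=\mathcal G_n(a,\ga)/(2n)!^3$, where $n=N+2a+\ga$, and put $m=n-a-\ga$. We
claim that for $N\geq1$,
\begin{equation}\label{Eq_rec}
Z_{N-1}=\frac{mN(n-a)(2n-1)\,(2n-a-\ga-1)_2\,(3n-3\ga-2)_2}{2(6m-1)(6m-5)}\,Z_N.
\end{equation}
All factors in this fraction are positive, and the fraction equals $\Lambda(-n)$.

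Suppose first that $a$ and $\ga$ are positive integers. On $L=V\cap\Z^3$ define
\[
\Phi_n(x)=\prod_{i<j}x_{ij}^{[2\ga]}\prod_{i=1}^3\frac{x_i^{[2a]}}{(n+x_i)!\,(n-x_i)!}.
\]
This function is $W$-invariant, has finite support, and vanishes on the
reflecting lines. A fundamental chamber consists of the points
$(u+v,\,u,\,-2u-v)$ with $u,v>0$, and there $\Phi_n$ vanishes unless $u\geq a$,
$v\geq\ga$ and $2u+v\leq n$. Hence
\begin{equation}\label{Eq_unfold}
Z_N=\sum_{x\in L}\Phi_n(x).
\end{equation}

Take $b=-n$. From \eqref{Eq_central} we have
\[
y^{[2c]}\,\frac{y+c}y=(y+\tfrac12)^{\{2c\}},\qquad
(y+\tfrac12)^{\{2c\}}(y+1+c)=(y+1)^{\{2c+1\}}.
\]
Therefore, off the reflecting lines, $\Phi_n\Psi$ is equal to
\[
F(x)=(x_{13}+1)^{\{2\ga+1\}}(x_{12}+\tfrac12)^{\{2\ga\}}(x_{23}+\tfrac12)^{\{2\ga\}}\,
\frac{g(x_1+\frac12)\,g(-x_3+\frac12)\,x_2^{[2a]}}{(n+x_2)!\,(n-x_2)!},
\]
where
\[
g(z)=\frac{z^{\{2a\}}}{(n-\frac12+z)!\,(n-\frac12-z)!}.
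\]
On the reflecting lines $F$ vanishes, since $a,\ga\geq1$. The function
$z^{\{2\ga+1\}}$ is odd, while $z^{\{2\ga\}}$ and $g(z)$ are even. By
\eqref{Eq_sigma} it follows that $F\circ\sigma_0=-F$. As $\sigma_0$ permutes $L$,
we get $\sum_LFh=0$ for every admissible $h$. Summing over $\Symm_3$ gives
$\sum_L\Phi_nT[h]=0$.

Corollary~\ref{Cor_key} now applies to $\mathcal L(f)=\sum_L\Phi_nf$. Since
$D\Phi_n=\Phi_{n-1}$, it gives \eqref{Eq_rec} for positive integers $a$ and $\ga$.
For fixed $N$, the quotient $Z_N/Z_0$ is a finite sum of rational functions of $a$
and $\ga$, over an index set depending only on $N$. So \eqref{Eq_rec}, divided by
$Z_0$, is an identity of rational functions, and it holds for all $a,\ga>0$.

The right-hand side of \eqref{Eq_G2}, divided by $(2n)!^3$, also satisfies
\eqref{Eq_rec}. This is immediate from
\[
\frac{(6m-6)!}{(2m-2)!\,(3m-3)!}=\frac m{12(6m-1)(6m-5)}\cdot\frac{(6m)!}{(2m)!\,(3m)!}.
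\]
It remains to treat $N=0$, where $m=a$ and the only term is $(u,v)=(a,\ga)$. The
products of the central factorials over the long and over the short roots
telescope to
\[
\frac{(2\ga)!}2\cdot\frac{\Gamma(3a+3\ga)\,(3a+2\ga)!}{\Gamma(3a+\ga)\,(3a)!}
\qquad\text{and}\qquad
\frac{(2a)!}2\cdot\frac{\Gamma(3a+\ga)\,n!}{\Gamma(a+\ga)\,\ga!}.
\]
The binomial coefficients contribute
$(2n)!^2/\big(a!\,(a+\ga)!\,(3a+\ga)!\,(3a+2\ga)!\big)$. Hence
\[
\mathcal G_{2a+\ga}(a,\ga)=M(a,\ga)\,\frac{(2n)!^2\,n!}{(3a)!\,(a+\ga)!\,(3a+\ga)!},
\]
in agreement with \eqref{Eq_G2}. This proves Theorem~\ref{Thm_G2}.

By \eqref{Eq_unfold} it also proves Theorem~\ref{Thm_G2int} for $a,\ga\geq1$. If
exactly one of $a,\ga$ is zero, we let that parameter tend to zero in
Theorem~\ref{Thm_G2}. By \eqref{Eq_half} the terms on the wall of the chamber
acquire the weight $\frac12$, which matches their orbit size $6$. For $a=\ga=0$
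both sides of \eqref{Eq_G2} equal $\binom{6n}{3n}$, by the Vandermonde convolution.
\end{proof}

\subsection{The evaluation of the Mellin--Barnes integral}

\begin{proof}[Proof of Theorem~\ref{Thm_MB}]
Write $\Gamma(c\pm z)=\Gamma(c+z)\Gamma(c-z)$, and let
\[
\Omega(x)=\prod_{i<j}\frac{\Gamma(\ga\pm x_{ij})}{\Gamma(\pm x_{ij})}
\prod_{i=1}^3\frac{\Gamma(a\pm x_i)\,\Gamma(b\pm x_i)}{\Gamma(\pm x_i)},\qquad
\mathcal L(f)=\frac1{48\pi^2}\int_{\R^2}(\Omega f)(\iup y)\,\mathrm dy_1\,\mathrm dy_2.
\]
The left-hand side of \eqref{Eq_MB} is $J(b):=\mathcal L(1)$, and
$\mathcal L(D)=J(b+1)$. We have
\[
\Omega\Psi=f_1(x_{13}+1)\,f_2(x_{12}+\tfrac12)\,f_2(x_{23}+\tfrac12)\,
f_3(x_1+\tfrac12)\,f_3(-x_3+\tfrac12)\,
\frac{\Gamma(a\pm x_2)\,\Gamma(b\pm x_2)}{\Gamma(\pm x_2)},
\]
where
\begin{gather*}
f_1(z)=\Gamma(\ga+1\pm z)\frac{\sin\pi z}\pi,\qquad
f_2(z)=\Gamma(\ga+\tfrac12\pm z)\frac{\cos\pi z}\pi,\\
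f_3(z)=\Gamma(a+\tfrac12\pm z)\,\Gamma(b+\tfrac12\pm z)\frac{\cos\pi z}\pi.
\end{gather*}
By \eqref{Eq_sigma}, $\Omega\Psi$ changes sign under $\sigma_0$. It has no poles at
the points $x=\iup y-\theta(1,0,-1)$ with $0\leq\theta\leq\frac12$. By Stirling's
formula it is bounded there by a polynomial in $y$ times
$\exp(-\pi\sum_j\abs{y_j})$. For admissible $h$ we may therefore move the contour in
the integral of $\Omega\Psi h$ from $\theta=0$ to $\theta=\frac12$, keeping $x_2$ fixed.
On the new contour $\sigma_0$ acts as the measure-preserving involution
$y_1\leftrightarrow y_3$, so the integral vanishes. Hence $\mathcal L(T[h])=0$, and
Corollary~\ref{Cor_key} gives $J(b+1)=\Lambda(b)J(b)$.

The right-hand side of \eqref{Eq_MB} satisfies the same recurrence, because
\[
\frac{(2s)_2(3s)_3}{(6s)_6}=\frac s{12(6s+1)(6s+5)}.
\]
The ratio of the two sides thus has period $1$ in $b$, and it suffices to show
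that it tends to $1$ as $b\to\infty$.

Substitute $y=\sqrt b\,z$. For real $t$ and $c>0$, the quotient
$\abs{\Gamma(c+\iup t)/\Gamma(\iup t)}^2$ is $O((1+\abs t)^{2c})$, and is asymptotic
to $\abs t^{2c}$ for large $\abs t$. Moreover
\[
\bigg|\frac{\Gamma(b+\iup\sqrt b\,t)}{\Gamma(b)}\bigg|^2
=\prod_{j\geq0}\Big(1+\frac{bt^2}{(b+j)^2}\Big)^{-1}
\]
tends to $\exp(-t^2)$. It is at most $(1+t^2/4b)^{-b}$, a bound which decreases
in $b$. Dominated convergence gives
\[
\frac{J(b)}{\Gamma(b)^6\,b^{3a+3\ga+1}}\longrightarrow
\frac1{48\pi^2}\int_{\R^2}\abs{\Delta(z)}^{2\ga}\abs{z_1z_2z_3}^{2a}
\mathrm e^{-\|z\|^2}\mathrm dz_1\,\mathrm dz_2
=\frac{M(a,\ga)}{48\sqrt3\,\pi\,27^a\,8^{a+\ga}}.
\]
The last step is \eqref{Eq_M}: the normalised short roots are $\sqrt3\,x_i$, and
the area element of $V$ is $\sqrt3\,\mathrm dx_1\,\mathrm dx_2$.

On the other hand, $\Gamma(x+c)\sim x^c\,\Gamma(x)$ shows that the right-hand side
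of \eqref{Eq_MB} is asymptotic to
\[
\frac{M(a,\ga)}{12\cdot27^a\,8^{a+\ga}}\cdot\frac{\Gamma(2b)^3\,\Gamma(3b)^2}{\Gamma(6b)}.
\]
By Stirling's formula the second factor is asymptotic to
$b\,\Gamma(b)^6/(4\sqrt3\,\pi)$, so the two sides have the same asymptotics.
\end{proof}

\section{Discrete Macdonald--Mehta integrals for $\alpha=2$ and arbitrary $\ga$}
\label{Sec_two}

Let $(z;q)_d=\prod_{j=0}^{d-1}(1-zq^j)$, with several arguments denoting a product,
and put
\[
E_d(z,t)=\frac{1-zq^d}{1-z}\cdot\frac{(tz;q)_d}{(qz/t;q)_d}.
\]
We rely on van Diejen's terminating ${}_6\phi_5$ summation \cite[Theorem~3]{vD}. In
the form given here it is also a limit of the $p=0$ case of the elliptic
summation proved in \cite{Rosengren}.

\begin{theorem}[van Diejen]\label{Thm_vD}
Let $\tau_i=t_0t^{r-i}$ and $t_3=q^{-N}/\tau_1$. As rational functions of
$q,t,t_0,t_1,t_2$,
\begin{multline*}
\sum_{\la\subseteq(N^r)}\,\prod_{i<j}E_{\la_i-\la_j}(\tau_i/\tau_j,t)\,
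E_{\la_i+\la_j}(\tau_i\tau_j,t)
\prod_{i=1}^r\bigg(\Big(\frac{qt^{2i-2r}}{t_0t_1t_2t_3}\Big)^{\la_i}\,
\frac{1-\tau_i^2q^{2\la_i}}{1-\tau_i^2}
\prod_{j=0}^3\frac{(t_j\tau_i;q)_{\la_i}}{(q\tau_i/t_j;q)_{\la_i}}\bigg)\\
=\prod_{i=1}^r\frac{(q\tau_1\tau_i,\,qt^{1-i}/(t_1t_2);q)_N}
{(q\tau_i/t_1,\,q\tau_i/t_2;q)_N}.
\end{multline*}
\end{theorem}

We only need $t_2=-t_3$. By $(z,-z;q)_d=(z^2;q^2)_d$, the identity then becomes
\begin{multline}\label{Eq_vD}
\sum_{\la\subseteq(N^r)}\,\prod_{i<j}E_{\la_i-\la_j}(\tau_i/\tau_j,t)\,
E_{\la_i+\la_j}(\tau_i\tau_j,t)\\
\times\prod_{i=1}^rE_{\la_i}(\tau_i,t_0)\,E_{\la_i}(-\tau_i,-t_1)\,
\frac{(t_3^2\tau_i^2;q^2)_{\la_i}}{(q^2\tau_i^2/t_3^2;q^2)_{\la_i}}
\Big({-}\frac{qt^{2i-2r}}{t_0t_1t_3^2}\Big)^{\la_i}\\
=\prod_{i=1}^r\frac{(q^2\tau_1^2\tau_i^2;q^2)_N\,(-q\tau_i/t_1;q)_{2N}}
{(-q\tau_1\tau_i;q)_{2N}\,(q^2\tau_i^2/t_1^2;q^2)_N}.
\end{multline}

\subsection{The evaluation of $\mathcal B^{(\ell)}_{r,n}(\ga,\delta_1,\delta_2)$}
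In this subsection $0<Q<1$. We take $q=Q$ if $\ell=1$, and $q=-Q^{1/2}$ if $\ell=2$.

\begin{lemma}\label{Lem_limit}
Let $y>0$, $0\leq c\leq y$, and let $d$ be a non-negative integer. As $Q\to1$,
\[
E_d(Q^y,Q^c)\to\frac{\pw_d^{2c}(\ell y+d)}{\pw_0^{2c}(\ell y)},\qquad
E_d(-Q^y,-qQ^{c-1/2})\to\frac{\pwb_d^{2c}(\ell y+d)}{\pwb_0^{2c}(\ell y)}.
\]
\end{lemma}

\begin{proof}
For $\ell=1$ this follows from $1-Q^z\sim z(1-Q)$. Let $\ell=2$ and
$\epsilon=(1-Q)/2$. Then, for $z>0$,
\[
(Q^z;q)_d\sim2^d\epsilon^{\ceiling{d/2}}(z)_{\ceiling{d/2}},\qquad
(-Q^z;q)_d\sim2^d\epsilon^{\floor{d/2}}(z+\tfrac12)_{\floor{d/2}}.
\]
The two expressions in the lemma are
\[
\frac{1-(-1)^dQ^{y+d/2}}{1-Q^y}\cdot\frac{(Q^{y+c};q)_d}{(-Q^{y-c+1/2};q)_d},\qquad
\frac{1+(-1)^dQ^{y+d/2}}{1+Q^y}\cdot\frac{(-Q^{y+c};q)_d}{(Q^{y-c+1/2};q)_d}.
\]
Their limits are
\begin{align*}
&\frac{y+j}y\cdot\frac{(y+c)_j}{(y-c+1)_j},
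&&\frac{(y+c+\frac12)_j}{(y-c+\frac12)_j}&&\text{if }d=2j,\\
&\frac1y\cdot\frac{(y+c)_{j+1}}{(y-c+1)_j},
&&(y+j+\tfrac12)\frac{(y+c+\frac12)_j}{(y-c+\frac12)_{j+1}}&&\text{if }d=2j+1.
\end{align*}
By \eqref{Eq_central} these are the stated quotients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_B}]
For $\ell=1$ both sides are analytic in $\delta_2>-1$, so we may assume
$\delta_2\leq\delta_1$ in either case. Let $w_\la$ be the summand of
$\mathcal B^{(\ell)}_{r,n}$, including the factor $2^rr!$, and put
\[
\mu_i=\rho_1+\rho_i,\qquad\nu_i=\rho_i-\tfrac12\delta_2.
\]
In \eqref{Eq_vD} choose $t=Q^\ga$, $t_0=Q^{\delta_1/2}$ and $t_1=qQ^{(\delta_2-1)/2}$,
so that $\tau_i=Q^{\rho_i}$, and let $Q\to1$. Lemma~\ref{Lem_limit} covers all the
factors $E_d$. The two remaining factors tend to
\[
(-1)^{\la_i}\frac{(\ell\rho_i-n)_{\la_i}}{(\ell\rho_i+n+1)_{\la_i}}
=\binom{2n}{n+k_i}\Big/\binom{2n}{n+\ell\rho_i}.
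\]
Applying the asymptotics from the proof of the lemma to the right-hand side as
well, we obtain
\begin{equation}\label{Eq_norm}
\sum_{\la\subseteq(N^r)}\frac{w_\la}{w_0}=
\begin{cases}
\displaystyle\prod_{i=1}^r\frac{(\mu_i+1)_N}{(\nu_i+\frac12)_N}&\text{if }\ell=1,\\[12pt]
\displaystyle\prod_{i=1}^r\frac{(2\mu_i+1)_N\,(\nu_i+1)_N}{(\mu_i+\frac12)_N\,(2\nu_i+1)_N}
&\text{if }\ell=2.
\end{cases}
\end{equation}

To compute $w_0$, write
$y^{[2\ga]}=\frac{\Gamma(y+\ga)}{\Gamma(y)}\cdot\frac{\Gamma(y+1)}{\Gamma(y+1-\ga)}$.
Fix $i$, and put $p=r-i$ and $g_j=\Gamma(\delta_1+j\ga+1)$. Telescoping gives
\begin{align}
\prod_{j>i}(\rho_i-\rho_j)^{[2\ga]}&=\frac{\Gamma((p+1)\ga)\,\Gamma(1+p\ga)}{\Gamma(\ga)},
\label{Eq_tel}\\
\prod_{j>i}(\rho_i+\rho_j)^{[2\ga]}&=\frac{\Gamma(\delta_1+2p\ga)}{\Gamma(\delta_1+p\ga)}
\cdot\frac{g_{2p-1}}{g_{p-1}},\notag
\end{align}
where the last quotient is $1$ for $p=0$. Also
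\[
\rho_i^{[\delta_1]}\rho_i^{\{\delta_2\}}=
\frac{(\delta_1+2p\ga)\,\Gamma(\delta_1+p\ga)}{2\,\Gamma(1+p\ga)}\cdot
\frac{\Gamma(\frac{\delta+1}2+p\ga)}{\Gamma(\nu_i+\frac12)}.
\]
Since $\prod_{p=0}^{r-1}g_{2p}\,g_{2p-1}/g_{p-1}=\prod_{i=1}^r\Gamma(\mu_i+1)$, we find
\begin{multline}\label{Eq_w0}
w_0=\ell^{\,r\delta+2\ga r(r-1)}\prod_{i=1}^r\frac{\Gamma(1+i\ga)}{\Gamma(1+\ga)}\,
\Gamma\big(\tfrac{\delta+1}2+(i-1)\ga\big)\\
\times\prod_{i=1}^r\frac{\Gamma(\mu_i+1)\,\Gamma(2n+1)}
{\Gamma(\nu_i+\frac12)\,\Gamma(N+1+\ell\mu_i)\,\Gamma(N+1+\ell(r-i)\ga)}.
\end{multline}

Now multiply \eqref{Eq_norm} by \eqref{Eq_w0}, and use
\[
N+\ell(r-i)\ga=n-\tfrac\ell2\delta_1-\ell(i-1)\ga,\qquad
N+\ell\nu_i=n-\tfrac\ell2\delta_2-\ell(i-1)\ga.
\]
For $\ell=1$ this is the claim. For $\ell=2$ the duplication formula gives
\[
\frac{\Gamma(\mu_i+\frac12)\,\Gamma(\mu_i+1)}{\Gamma(2\mu_i+1)}\cdot
\frac{\Gamma(2\nu_i+1)}{\Gamma(\nu_i+\frac12)\,\Gamma(\nu_i+1)}
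=2^{2\nu_i-2\mu_i}=2^{-\delta-2(r-1)\ga},
\]
which cancels the power of $2$ in \eqref{Eq_w0}. What remains is $B_i^{(2)}$,
because $N+\mu_i=n-(i-1)\ga$ and $N+\nu_i=n-\frac12\delta-(r+i-2)\ga$.
\end{proof}

\subsection{A $q$-analogue of $\mathcal S_{r,n}(2,\frac12,0)$}
For $\ell=2$ and $\ga=\frac12$ the above specialisation has $t=-q$, and
\begin{equation}\label{Eq_minusq}
E_d(z,-q)=\frac{1-z^2q^{2d}}{1-z^2}.
\end{equation}
The dependence on the parity of $d$ thus disappears before any limit is taken.
For $0<q<1$ write
\[
\qn k=\frac{q^{k/2}-q^{-k/2}}{q^{1/2}-q^{-1/2}},\qquad
\qbin nk_q=\frac{(q;q)_n}{(q;q)_k(q;q)_{n-k}},
\]
the latter being zero unless $0\leq k\leq n$. Note that
$\qn j^2-\qn k^2=\qn{j-k}\qn{j+k}$.

\begin{proposition}[$\mathrm D_r$ summation]
Let $n\geq r-1$ be an integer and $N=n-r+1$. Then
\begin{multline*}
\sum_{k_1,\dots,k_r=-n}^n\,\prod_{1\leq i<j\leq r}\big|\qn{k_i}^2-\qn{k_j}^2\big|
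\prod_{i=1}^rq^{k_i^2/2}\qbin{2n}{n+k_i}_q
=2^{r-1}r!\prod_{0\leq i<j<r}\qn{j-i}\qn{j+i}\\
\times\prod_{j=1}^rq^{(j-1)^2/2}\qbin{2n}{n+j-1}_q
\frac{(q^{r+j-1},\,q^{(j+1)/2},\,-q^{j/2};q)_N}
{(q^j,\,q^{(r+j-1)/2},\,-q^{(r+j)/2};q)_N}.
\end{multline*}
\end{proposition}

\begin{proof}
In \eqref{Eq_vD} replace $(q,t,t_1)$ by $(-q^{1/2},q^{1/2},-t_0)$, and then let
$t_0\to1$. Put $k_i=\la_i+r-i$. By \eqref{Eq_minusq}, the factor for $i<j$ becomes
\[
q^{\la_i}\,\frac{\qn{k_i}^2-\qn{k_j}^2}{\qn{r-i}^2-\qn{r-j}^2}.
\]
With $p=r-i$, the product of the two factors $E_{\la_i}$ is
\[
\frac{1-t_0^2q^{p+\la_i}}{1-t_0^2q^p}\cdot
\frac{(t_0^4q^p;q)_{\la_i}}{(q^{p+1};q)_{\la_i}}.
\]
This tends to $2$ if $i=r$ and $\la_r>0$, and to $1$ otherwise. The last two
factors of the summand become
\[
\frac{(q^{p-n};q)_{\la_i}}{(q^{p+n+1};q)_{\la_i}}\,(-q^{n-p+1/2})^{\la_i}
=q^{\la_i^2/2}\qbin{2n}{n+k_i}_q\Big/\qbin{2n}{n+p}_q.
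\]
The powers of $q$ belonging to the index $i$ combine to $q^{(k_i^2-p^2)/2}$. The
hyperoctahedral orbit of $k$ has $2^rr!$ elements if $k_r>0$, and half as many if
$k_r=0$. So the left-hand side of \eqref{Eq_vD} becomes the sum in the
proposition, divided by $2^{r-1}r!$ times its term at $k=(r-1,\dots,1,0)$. By
$(z;-q^{1/2})_{2N}=(z,-zq^{1/2};q)_N$, the right-hand side of \eqref{Eq_vD} becomes
the stated product of $q$-shifted factorials, with $j=r-i+1$.
\end{proof}

\section{Discrete Macdonald--Mehta integrals for $\alpha=1$}\label{Sec_one}

\subsection{The evaluation of $\mathcal A^{(\ell)}_{r,n}(\ga)$}

\begin{proof}[Proof of Theorem~\ref{Thm_A}]
We let $\delta_1\to\infty$ in \eqref{Eq_norm}, taking $\delta_2=0$ if $\ell=1$ and
$\delta_2=\delta_1$ if $\ell=2$. Put
\[
\kappa=\tfrac\ell2\delta_1,\qquad z_i=\la_i+\ell(r-i)\ga,\qquad K=N+\ell(r-1)\ga.
\]
The quantities $k_i$ and $n$ of Theorem~\ref{Thm_B} are then $\kappa+z_i$ and
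$\kappa+K$, while $n+k_i$ and $2n$ of Theorem~\ref{Thm_A} are $z_i$ and $K$.

Up to a factor independent of $k$ and $d$, the product
$\pw_d^{\delta_1}(k)\,\pwb_d^{\delta_2}(k)$ equals
$k\,\Gamma(k+\kappa)/\Gamma(k+1-\kappa)$. For $\ell=2$ this is the duplication
formula. So the $i$th factor of the single product in $w_\la$ is proportional to
\[
\frac{(\kappa+z_i)\,\Gamma(2\kappa+z_i)}{\Gamma(2\kappa+K+z_i+1)}\binom K{z_i}.
\]
The fraction here, divided by its value at $\la=0$, tends to $1$. The same is
true of each factor $\pw^{2\ga}_{\la_i+\la_j}(2\kappa+z_i+z_j)$. Let $v_0$ be the term
$\la=0$ of $\mathcal A^{(\ell)}_{r,n}(\ga)$, including the factor $r!$. Then
\eqref{Eq_norm} becomes
\[
\frac{\mathcal A^{(\ell)}_{r,n}(\ga)}{v_0}
=2^{rN}\prod_{i=1}^r\frac{(1+(r-i)\ga)_N}{(1+\ell(r-i)\ga)_N}.
\]
By \eqref{Eq_tel},
\[
v_0=\ell^{\,\ga r(r-1)}\prod_{i=1}^r\frac{\Gamma(1+i\ga)}{\Gamma(1+\ga)}\cdot
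\frac{\Gamma(1+(r-i)\ga)\,\Gamma(K+1)}
{\Gamma(1+\ell(r-i)\ga)\,\Gamma(N+1+\ell(r-i)\ga)}.
\]
Multiplying these and substituting $N=2n-\ell(r-1)\ga$ gives the theorem.
\end{proof}

\subsection{Two extensions of $\mathcal S_{r,n}(1,1,1)$}
We use the classical checkerboard factorisation for even weights, a variant of
which appears in \cite[Section~7.2]{BKW}.

\begin{lemma}\label{Lem_even}
Let $w$ be an even function on $\Z$ with finite support, and let $k\mapsto y_k$ be
odd. For $\varepsilon\in\{0,1\}$ put $H_\varepsilon(0)=1$ and
\[
H_\varepsilon(R)=\frac1{R!}\sum_{k\in\Z^R}\,\prod_{i<j}(y_{k_i}^2-y_{k_j}^2)^2
\prod_{i=1}^Ry_{k_i}^{2\varepsilon}\,w(k_i).
\]
Then
\[
\sum_{k\in\Z^r}\,\prod_{i<j}(y_{k_i}-y_{k_j})^2\prod_{i=1}^rw(k_i)
=r!\,H_0(\ceiling{r/2})\,H_1(\floor{r/2}).
\]
\end{lemma}

\begin{proof}
Let $m_j=\sum_ky_k^j\,w(k)$. Expansion of the Vandermonde determinants shows that
the left-hand side is $r!\det_{0\leq i,j<r}(m_{i+j})$, and that
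$H_\varepsilon(R)=\det_{0\leq i,j<R}(m_{2i+2j+2\varepsilon})$. The odd moments vanish.
Sorting rows and columns by parity therefore makes the first matrix block
diagonal, with the required blocks.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_11d}]
Take $y_k=k$ and $w(k)=\abs k^{\{\delta\}}\binom{2n}{n+k}$ in the lemma. By
\eqref{Eq_exact} and \eqref{Eq_half},
$R!\,H_\varepsilon(R)=\mathcal B^{(1)}_{R,n}(1,2\varepsilon,\delta)$.
\end{proof}

The lemma also shows how to obtain a $q$-analogue: $k_i-k_j$ should be replaced by
$\qn{k_i}-\qn{k_j}$, and not by $\qn{k_i-k_j}$. Let $[j]!=(q;q)_j/(1-q)^j$.

\begin{proposition}
For $0<q<1$ and integers $m,n\geq r/2$,
\begin{multline*}
\sum_{k_1,\dots,k_r=-n}^n\,\prod_{1\leq i<j\leq r}\big(\qn{k_i}-\qn{k_j}\big)^2
\prod_{i=1}^rq^{k_i^2}\,\frac{\abs{\qn{2k_i}}}{\qn2}
\qbin{2n}{n+k_i}_q\qbin{2m}{m+k_i}_q\\
=r!\,H_0(\ceiling{r/2})\,H_1(\floor{r/2}),
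\end{multline*}
where
\begin{multline}\label{Eq_H}
H_\varepsilon(R)=\prod_{i=1}^R\bigg(\frac{2q^{i-(i-1)(i-1+\varepsilon)}}{1+q}\cdot
\frac{[i-1]!\,[i-1+\varepsilon]!\,[m+n-i-R+1-\varepsilon]!}{[m+n-i+1]!}\\
\times\prod_{p=m,n}\frac{[2p]!}{[p-i]!\,[p-i+1-\varepsilon]!}\bigg).
\end{multline}
\end{proposition}

One recovers $\mathcal S_{r,n}(1,1,1)$ by letting $q\to1$, normalising by
$\binom{2m}m^r$ and letting $m\to\infty$.

\begin{proof}
Apply Lemma~\ref{Lem_even} with $y_k=\qn k$, and with $w(k_i)$ the $i$th factor of
the single product in the summand. For this choice, \eqref{Eq_H} with
$\varepsilon=0$ and $\varepsilon=1$ is \cite[Proposition~6.3]{BKW} and
\cite[Proposition~6.6]{BKW}, respectively, rewritten by means of
$(1-q^k)/(1-q)=q^{(k-1)/2}\qn k$.
\end{proof}

\section{Discussion}\label{Sec_disc}

\subsection{The remaining reflection groups}
We have no result for $\mathrm F_4$, $\mathrm E_6$, $\mathrm E_7$, $\mathrm E_8$ or
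the non-crystallographic groups. For $\mathrm B_r$ and $\Gt$ the Gaussian is
replaced by $\prod_\beta\binom{2n}{n+\beta\cdot k}$, where $\beta$ runs over the
positive short roots and $k$ over the coweight lattice. This recipe seems to fail
for $\mathrm F_4$. Already for zero exponents and $n=2$ the sum is
$2^9\cdot3^4\cdot173347$, and the last factor has no prime divisor below $100$.

\subsection{Further identities for $\Gt$}
We know neither a $q$-analogue of Theorem~\ref{Thm_G2} nor a version with
$\ell=2$. For $a=\ga=\frac12$ that theorem involves no deformed powers, but the sum
runs over a shifted lattice. The unshifted sum, obtained by replacing the square
in \eqref{Eq_ex1} by an absolute value, is divisible by the prime $653$ when
$n=6$. It is therefore unlikely to have an evaluation of the same kind.

\end{document}
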